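\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyr}{"58}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\newtheorem{Con}[Thm]{Conjecture}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\pp}{\mathfrak{p}}
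\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Tate--Shafarevich groups in $\ZZ_p^d$-towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur showed that the Tate--Shafarevich group of an ordinary abelian variety obeys Iwasawa's formula in a $\ZZ_p$-tower. Similar formulas are known in several supersingular cases, again for $\ZZ_p$-towers. We prove an exact formula in $\ZZ_p^d$-towers of number fields. If the Selmer corank is bounded, the exponent of $p$ in the $n$-th Tate--Shafarevich group is eventually a polynomial in $p^n$ and $n$ of total degree at most $d$ at every odd good ordinary prime. The same holds, with periodic coefficients, at every odd good prime that splits completely, whatever the Newton polygon. For ordinary abelian varieties and for elliptic curves we also treat Selmer corank $O(p^n)$.
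\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $A$ an abelian variety of dimension $g$ over $K$ with dual $A^t$, and $p$ an odd prime. Fix a $\ZZ_p^d$-extension $K_\infty/K$, with layers $K_n$, so that
$$\Gal(K_n/K)\cong(\ZZ/p^n\ZZ)^d.$$
Let $r_n$ be the $\ZZ_p$-corank of $\Sel_{p^\infty}(A/K_n)$. Let $p^{e_n}$ be the order of $\Sha(A/K_n)[p^\infty]$ modulo its maximal divisible subgroup. If $\Sha$ is finite, as expected, then $r_n$ is the Mordell--Weil rank and $e_n$ is the exponent of $p$ in $|\Sha(A/K_n)|$.

Call a sequence \emph{stable} if it equals $E(p^n,n)$ for all large $n$, where $E\in\QQ[x,y]$ has total degree at most $d$ and degree at most $1$ in $y$. Call it \emph{periodically stable} if this holds on each residue class modulo some integer, with $E$ depending on the class. Greenberg conjectured polynomial growth for the exponent of $p$ in the class number of $K_n$. Cuoco and Monsky \cite{CM} (1981) found the leading terms, and Wan \cite{Wan} (2019) proved the conjecture for function fields. The corresponding question for abelian varieties goes back to Mazur when $d=1$.

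\begin{Que}\label{Q}
Is the sequence $e_n$ stable, or at least periodically stable?
\end{Que}

For $d=1$ and ordinary reduction, the question was answered by Mazur \cite{Ma1} (1972) and Greenberg \cite{Gr} (1999). At supersingular primes the control theorem fails, and Kurihara \cite{Ku} (2002) proved that the formula does depend on the parity of $n$. The cyclotomic tower over $\QQ$ was treated further by Kobayashi \cite{Ko} and Perrin-Riou \cite{PR} (2003), Pollack \cite{Po} (2005) and Sprung \cite{Sp} (2013). Other $\ZZ_p$-towers were treated by Iovita--Pollack \cite{IP} (2006), Lei--Lim--M\"uller \cite{LLM} (2022), I\c{s}\i k--Lei \cite{IL} (2025) and Kundu--M\"uller \cite{KuM} (2026), among others. The results closest to ours are the following, from \cite{Ma1,Gr} and \cite{IL}.

\begin{Thm}
Let $d=1$, and assume that the groups $\Sha(A/K_n)[p^\infty]$ are finite.

(1) If $A$ has good ordinary reduction above $p$ and the Selmer group over $K_\infty$ is cotorsion, then $e_n$ is stable.

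(2) Let $A$ come from a newform of weight two and trivial character, with good supersingular reduction at $p$. Suppose that $p$ splits completely in $K$, that the primes above $p$ are totally ramified in $K_\infty$, and that the signed Selmer groups are cotorsion. Then $e_n$ is periodically stable, with period two.
\end{Thm}

Much less is known for $d\geq2$. Lei--Sprung \cite{LS} (2020) and Dion--Ray \cite{DR} (2021) studied the growth of ranks in $\ZZ_p^2$-towers. Kleine--M\"uller \cite{KlM} (2021) gave asymptotic formulas for the $p^n$-torsion of fine Selmer groups. We know of no exact formula for $e_n$ of comparable generality, even in the ordinary case.

We answer Question \ref{Q} for all $d$ under the following local hypothesis.

\medskip
\noindent(H) \emph{At each prime $\pp$ that ramifies in $K_\infty$, the variety $A$ has good reduction. If this reduction is not ordinary, then $K_\pp=\QQ_p$.}
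\medskip

\noindent Thus (H) holds at every good ordinary $p$, and at every good $p$ that splits completely in $K$. Let $\Sigma$ be the set of ramified primes at which $A$ is not ordinary.

\begin{Thm}\label{main}
Assume (H), and assume that $r_n$ is bounded. Then $e_n$ is periodically stable. If $\Sigma=\emptyset$, it is stable.
\end{Thm}

No condition is placed on the endomorphisms of $A$, on its Newton polygons, on signed Selmer groups, or on the way primes decompose in the tower. Heegner points often force $r_n$ to grow like $p^n$, and the next theorem allows this.

\begin{Thm}\label{main2}
Let $d\geq2$. Assume (H), $A(K)[p]=A^t(K)[p]=0$ and $r_n=O(p^n)$.

(1) If $\Sigma=\emptyset$, then $e_n$ is stable.

(2) If $A$ is an elliptic curve and $p\geq5$, then $e_n$ is periodically stable.
\end{Thm}

In the classical two-variable setting this gives a formula with no hypothesis on ranks.

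\begin{Cor}\label{cor}
Let $A$ be an elliptic curve over $\QQ$ with good ordinary reduction at $p\geq11$. Let $K_\infty$ be the $\ZZ_p^2$-extension of an imaginary quadratic field $K$. Then there are $a_1,\dots,a_5\in\QQ$ such that for all large $n$,
$$e_n=a_1p^{2n}+a_2np^n+a_3p^n+a_4n+a_5.$$
\end{Cor}

Suppose instead that $p\geq5$ is supersingular and splits in this field $K$. Then the only hypothesis of Theorem \ref{main2}(2) that is not automatic is $r_n=O(p^n)$, which is the estimate stated in \cite[\S4]{LS}.

We do not compare Selmer groups with the coinvariants of an Iwasawa module. Instead we write $e_n$, up to a regulator, as a sum of valuations of algebraic L-values $\cL(\chi)$. As in \cite{Wan}, we divide the characters according to their ramification locus and look for one universal function on each piece. In the ordinary case this function is built from power series, so Monsky's theorem \cite{Mo} is the right tool. In the non-ordinary case it also involves products of matrices whose number of factors grows with the conductor of $\chi$. Our main technical result, Theorem \ref{monsky}, extends Monsky's theorem to such functions. The last section describes the cases that we do not reach.

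\section{The case with bounded Selmer corank}

Put $\Gamma=\Gal(K_\infty/K)$, $G_n=\Gal(K_n/K)$ and $\Lambda=\ZZ_p[[\Gamma]]$. Let $\mu\subset\CC_p^*$ be the group of $p$-power roots of unity. Fix $\zeta_n\in\mu$ of order $p^n$ with $\zeta_{n+1}^p=\zeta_n$. Let $X$ be the group of continuous characters $\Gamma\to\mu$. An element $x$ of $\mu$ or $X$ has order $p^{o(x)}$, and $X_n=\{\chi:o(\chi)\leq n\}$. We write $M_\chi=M\otimes_{\Lambda,\chi}\CC_p$ and $\omega_n(q)=q^{p^n}-1$. The valuation $v_p$ of a vector or matrix is the least valuation of its entries. The spaces of stable and periodically stable sequences are denoted by $\cP_d$ and $\cQ_d$.

Let $M$ be a finitely generated $\ZZ_p$-module, let $\bar M=M/M_{\rm tors}$, and let $b_0$ generate $\det\bar M$. For a basis $b$ of $\det(M\otimes\CC_p)$, put
$$[M:b]=v_p|M_{\rm tors}|+v_p(b/b_0).$$
This is the valuation of $b$ relative to the determinant of $M$ as a perfect complex. It therefore extends to perfect complexes and is additive in exact sequences. If $M$ is a $\ZZ_p[G_n]$-module, then $M\otimes\CC_p=\bigoplus_{\chi\in X_n}M_\chi$, and bases $b_\chi$ of $\det M_\chi$ give a basis $b=\otimes b_\chi$. For example, the determinant of the character table gives
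$$[\ZZ_p[G_n]:\otimes1]=-\kappa_n,\qquad\kappa_n=\tfrac12dnp^{dn}.$$

Let $\cS$ be a finite set of primes of $K$ containing the bad primes and those above $p$. Let $G_\cS$ be the Galois group of the maximal extension unramified outside $\cS$ and infinity. Put $\mathbf T=T_pA\otimes\Lambda$, where $G_\cS$ acts on $\Lambda$ by the inverse of the tautological character, and put
$$\cC={\rm Cone}\Big(R\Gamma(G_\cS,\mathbf T)\to\bigoplus_{\pp\in\cS}R\Gamma(K_\pp,\mathbf T)\Big)[-1].$$
These cohomology complexes commute with base change and are represented by bounded complexes of finite free $\Lambda$-modules \cite[Chapters 3--5]{Ne}. We always use such representatives. By Tate's Euler characteristic formulas, $\sum(-1)^i\,{\rm rank}\,\cC^i=g[K:\QQ]$.

Let $\cC_n=\cC\otimes_\Lambda\ZZ_p[G_n]$. Let $S_n=\varprojlim_k\Sel_{p^k}(A/K_n)$, and let $Y_n$ be the Pontryagin dual of $\Sel_{p^\infty}(A^t/K_n)$. Let $B_{\pp,n}$ be the $p$-adic completion of $\bigoplus_{\PP|\pp}A(K_{n,\PP})$. Shapiro's lemma and Poitou--Tate duality give an exact sequence
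\begin{equation}\label{PT}
0\to H^1(\cC_n)\to S_n\to\bigoplus_{\pp\in\cS}B_{\pp,n}\to H^2(\cC_n)\to Y_n\to0.
\end{equation}
The only other cohomology is $H^3(\cC_n)$, which is dual to $A^t(K_n)[p^\infty]$. The torsion of $S_n$ is $A(K_n)[p^\infty]$. By the Cassels--Tate pairing, the torsion of $Y_n$ has order $p^{e_n}$.

Corestriction identifies the $\chi$-parts of these modules for all $n\geq o(\chi)$, and we call them $S_\chi$, $Y_\chi$, $B_{\pp,\chi}$. The dimension $g_\pp$ of $B_{\pp,\chi}$ is $g[K_\pp:\QQ_p]$ if $\pp|p$, and $0$ otherwise. Hence $\dim S_\chi=\dim Y_\chi$, and $r_n=\sum_{\chi\in X_n}\dim Y_\chi$.

We now choose bases $b_{\pp,\chi}$ of $\det B_{\pp,\chi}$. Let $\mathcal A$ be the N\'eron model over $\OO_{K_\pp}$, and $\hat A$ its formal group. By (H), the formation of $\mathcal A$ commutes with base change in the tower. If $\pp\nmid p$, take $b_{\pp,\chi}=1$.

If $\pp$ is ramified and ordinary, put $\cU_\pp=R\Gamma(K_\pp,T_p\hat A\otimes\Lambda)$. At level $n$ its $H^0$ vanishes. By local duality, its $H^2$ has the order of the $p$-part of $\prod_{\PP|\pp}\mathcal A(k_\PP)$, where $k_\PP$ is the residue field. Its $H^1$ is $\bigoplus_\PP\hat A(K_{n,\PP})$, since the Kummer map has torsion-free cokernel and the ranks agree. Thus $\cU_{\pp,\chi}\simeq B_{\pp,\chi}[-1]$. Let $b_{\pp,\chi}^{-1}$ be the specialization of a fixed basis of $\det_\Lambda\cU_\pp$.

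For the remaining $\pp|p$, extend each embedding $\iota:K_\pp\to\CC_p$ to $K_\infty\otimes_KK_\pp$. The logarithm, followed by the resolvents $x\mapsto\sum_{\sigma\in G_n}\chi(\sigma)^{-1}\iota(\sigma x)$, gives an isomorphism
$$\log_\chi:B_{\pp,\chi}\longrightarrow\Lie\mathcal A\otimes_{\ZZ_p}\CC_p,$$
which does not depend on $n$. Fix a $\ZZ_p$-basis $\eta_i$ of $\Lie\mathcal A$. Let $a(\chi)$ be the conductor exponent of $\chi$ at $\pp$, which is zero unless $\pp\in\Sigma$. Let $b_{\pp,\chi}$ be the exterior product of the vectors $\log_\chi^{-1}(p^{a(\chi)/2}\eta_i)$.

\begin{Lem}\label{vol}
For each $\pp\in\cS$, the sequence $[B_{\pp,n}:b_\pp]+g_\pp\kappa_n$ lies in $\cP_d$.
\end{Lem}

\begin{proof}
Put $\alpha_n=\sum_{\PP|\pp}v_p|\mathcal A(k_\PP)|$ and $\beta_n=\sum_{\PP|\pp}v_p|k_\PP|$. In the first two cases above, the sequence equals $\alpha_n$ and $2\alpha_n$. In the third case, the conductor--discriminant formula gives $[\Lie\mathcal A\otimes_{\OO_K}\OO_{K_n}:b_\pp]=-g_\pp\kappa_n$. Comparing the usual filtrations on points and on the Lie algebra, we find that the sequence equals $\alpha_n-g\beta_n$.

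Let $d_\pp$ be the rank of the decomposition group. For large $n$, the number of primes $\PP$ is a constant times $p^{(d-d_\pp)n}$. The residue degree $f$ is eventually constant, or else $d_\pp\geq1$ and $f$ is a constant times $p^n$. By Lang's theorem,
$$|\mathcal A(k_\PP)|=|\pi_0(k_\PP)|\cdot|k_\PP|^u\cdot\Big|\prod_i(1-x_i^f)\Big|.$$
Here $\pi_0$ is the component group, $u$ is the unipotent rank, and the $x_i$ are the Frobenius eigenvalues of the semiabelian part. Each $v_p(1-x_i^f)$ is eventually constant if $f$ is, and is eventually linear in $n$ otherwise. Hence $\alpha_n,\beta_n\in\cP_d$.
\end{proof}

Choose bases $s_\chi$ of $\det S_\chi$ and $y_\chi$ of $\det Y_\chi$, equal to $1$ when these spaces vanish. Fix a basis $\delta$ of $\det_\Lambda\cC$. As in \cite{FP}, the sequence \eqref{PT} identifies $\det Y_\chi\otimes\det^{-1}S_\chi$ with $\det\cC_\chi\otimes\bigotimes_\pp\det^{-1}B_{\pp,\chi}$. Define the algebraic L-value $\cL(\chi)\in\CC_p^*$ and the regulator by
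$$y_\chi\otimes s_\chi^{-1}=\cL(\chi)\cdot\chi(\delta)\otimes\bigotimes_\pp b_{\pp,\chi}^{-1},\qquad\Reg_n=[\bar Y_n:y]-[\bar S_n:s].$$
Signs do not matter, since we only use valuations.

\begin{Prop}\label{BSD}
The sequence $e_n+\Reg_n-\sum_{\chi\in X_n}v_p(\cL(\chi))$ lies in $\cP_d$.
\end{Prop}

\begin{proof}
By additivity in \eqref{PT}, the sequence equals
$$v_p|A(K_n)[p^\infty]|+v_p|A^t(K_n)[p^\infty]|-g[K:\QQ]\kappa_n-\sum_\pp[B_{\pp,n}:b_\pp].$$
Since $\sum g_\pp=g[K:\QQ]$, the last two terms together lie in $\cP_d$ by Lemma \ref{vol}.

Let $M$ be the dual of $A(K_\infty)[p^\infty]$, and let $\gamma$ run over a basis of $\Gamma$. Then $M/\sum\omega_n(\gamma)M$ is dual to $A(K_n)[p^\infty]$. As $M$ is finitely generated over $\ZZ_p$, the element $\omega_{n+1}(\gamma)/\omega_n(\gamma)$ acts on it as $p$ times a unit for large $n$. So the first term is eventually linear in $n$. The same holds for the second.
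\end{proof}

The following theorem is proved in the next two sections.

\begin{Thm}\label{sum}
Assume (H). Let $Z\subset X$ be a finite union of subgroups such that $Y_\chi=0$ for all $\chi\notin Z$. Then $\sum_{\chi\in X_n\setminus Z}v_p(\cL(\chi))$ lies in $\cQ_d$. If $\Sigma=\emptyset$, it lies in $\cP_d$.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $n_0$ such that $r_n=r$ is constant for $n\geq n_0$. Theorem \ref{sum} applies with $Z=X_{n_0}$, so it remains to compute $\Reg_n$.

The group $H^1(K_\infty/K_{n_0},A(K_\infty)[p^\infty])$ is finite. Indeed, the corresponding $H^0$ is finite, so some element of the augmentation ideal acts on the coefficients with finite kernel and cokernel, and this element kills the cohomology. The restriction maps $\Sel_{p^\infty}(A/K_{n_0})_{\rm div}\to\Sel_{p^\infty}(A/K_n)_{\rm div}$ are therefore onto, with increasing and bounded kernels. So for large $n$, restriction from $K_n$ to $K_{n+1}$ is bijective on divisible parts. The same holds for $A^t$.

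It follows that corestriction maps $\bar Y_{n+1}$ onto $\bar Y_n$, and maps $\bar S_{n+1}$ onto $p^d\bar S_n$. Thus $\Reg_n-drn$ is eventually constant, and Proposition \ref{BSD} finishes the proof.
\end{proof}

\section{Logarithm matrices and local points}

Let $\Phi(q)=\sum_{|i|\leq(p-1)/2}q^i$. In $\ZZ_p[[q-1]]$ this is a unit multiple of $(q^p-1)/(q-1)$, and it is congruent to $p$ modulo $(q-1)^2$.

\begin{Def}
For $1\leq g\leq h$ and $F\in\GL_h(\ZZ_p)$, put
$$C(q)=\diag(I_g,\Phi(q)I_{h-g})F,\qquad\Pi_l(q)=C(q^{p^{l-1}})\cdots C(q^p)C(q).$$
For $\zeta\in\mu$, put $\Pi(\zeta)=\Pi_{o(\zeta)}(\zeta)$. Let $w(\zeta)$ be the row vector of $g\times g$ minors of the first $g$ rows of $\Pi(\zeta)$.

Let $\Gamma$ be any finitely generated $\ZZ_p$-module, with character group $X$. A vector-valued function on $X$ is \emph{admissible} if it has the form
$$f(\chi)=\Big(\bigotimes_jw_j(\chi(\gamma_j))\Big)\cdot\chi(M).$$
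Here the finitely many $w_j$ come from triples $(g_j,h_j,F_j)$, the $\gamma_j$ lie in $\Gamma$, and $M$ is a matrix over $\OO[[\Gamma]]$, where $\OO$ is the ring of integers of a finite extension of $\QQ_p$.
\end{Def}

Matrices of this shape were introduced by Sprung \cite{Sp} and B\"uy\"ukboduk--Lei \cite{BL}. Note that $\Phi C^{-1}$ and $\omega_l\Pi_l^{-1}$ have entries in $\ZZ_p[[q-1]]$.

\begin{Thm}\label{monsky}
Let $\Gamma$ have rank $d$, and let $f$ be admissible. Let $Z\subset X$ be a finite union of subgroups such that $f(\chi)\neq0$ for $\chi\notin Z$. Then $v_p(f)$ is bounded outside $Z$, and $\sum_{\chi\in X_n\setminus Z}v_p(f(\chi))$ lies in $\cQ_d$. If there are no factors $w_j$, the sum lies in $\cP_d$.
\end{Thm}

For a single power series this is due to Monsky \cite[Theorem 5.6]{Mo}. We prove Theorem \ref{monsky} in the next section. To apply it, we need local points in the style of \cite{Ko,IP,Ki}, for an arbitrary formal group of finite height.

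Let $\pp\in\Sigma$, so that $K_\pp=\QQ_p$. Let $k_{n,j}$ be the compositum of the $n$-th cyclotomic and the $j$-th unramified $\ZZ_p$-layers of $\QQ_p$. Their union is the maximal abelian pro-$p$ extension. Its Galois group $\mathcal D$ has the basis $\gamma,\phi$, where $\gamma$ lies in inertia and acts by $\zeta\mapsto\zeta^{1+p}$, and $\phi$ is the Frobenius that fixes the cyclotomic layers. Let $\gamma_\pp\in\Gamma$ be the image of $\gamma$.

Since $p$ is odd, $\hat A(\QQ_p)[p]=0$. So the groups $\hat A(k_{n,j})$ are torsion-free, and $R\Gamma(\QQ_p,T_p\hat A\otimes\ZZ_p[[\mathcal D]])$ is represented by a complex $L^1\to L^2$ of finite free modules.

\begin{Prop}\label{local}
There are $F\in\GL_h(\ZZ_p)$ and a column $\bz\in(L^1)^h$ with the following property. If $\chi(\gamma)\neq1$, then the first $g$ entries of $\Pi(\chi(\gamma))\chi(\bz)$ are the Kummer classes of the vectors $\log_\chi^{-1}(t_\chi\eta_i)$, where
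$$v_p(t_\chi)=a(\chi)/2+v_p(\chi(\gamma)-1).$$
\end{Prop}

\begin{proof}
Identify $\Lie\mathcal A$ with $\ZZ_p^g$ by the $\eta_i$. By Honda \cite[\S\S2--3]{Ho}, the group $\hat A$ has a type $u\in M_g(\ZZ_p[[s]])$ with $u(0)=pI_g$ and the following property. If $a=\sum a_ks^k\in\QQ_p[[s]]^g$ satisfies $ua\in p\ZZ_p[[s]]^g$, then $\sum a_kx^{p^k}$ is the logarithm of a curve $E_a(x)\in\hat A(x\ZZ_p[[x]])$. The matrix $u$ presents the Dieudonn\'e module \cite[Chapter V]{Fo}. Since the height is finite, $\det u\not\equiv0\pmod p$.

\emph{The matrix $F$.} Write the $p$-adic completion of $\ZZ_p((s))$ as $\ZZ_p[[s]]\oplus\mathcal N$, where $\mathcal N$ involves only negative powers of $s$. The matrix $u$ is invertible over this ring. Put
$$D=\{a\in p\mathcal N^g:ua\in p\ZZ_p[[s]]^g\}.$$
The map $a\mapsto ua/p$ embeds $D$ in $\ZZ_p[[s]]^g/u\ZZ_p[[s]]^g$, so $D$ is free of finite rank $h$ over $\ZZ_p$. Each $a=u^{-1}(ua)\in D$ has a Taylor expansion $\sum a_ks^k$ over $\QQ_p$, with $a_0\in\ZZ_p^g$.

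For $b\in\ZZ_p^g$, the negative part $a$ of $pu^{-1}b$ lies in $D$ and has $a_0\equiv b\pmod p$. So $a\mapsto a_0$ is onto. Choose a basis $e_1,\dots,e_h$ of $D$ that maps to $\eta_1,\dots,\eta_g,0,\dots,0$.

Put $\partial a=(a-a_0)/s$. If $a\in D$ and $p|a_0$, then $\partial a\in D$. Every $b\in D$ arises in this way, from the negative part $a$ of $sb$. Hence $\partial(pe_1),\dots,\partial(pe_g),\partial e_{g+1},\dots,\partial e_h$ form a basis of $D$. Let the rows of $F\in\GL_h(\ZZ_p)$ be their coordinates.

\emph{The points.} Choose integers $d_j\in k_{0,j}$, compatible under the trace, with $d_0=1$. Put
$$\vartheta(q)=\sum_{x\in\ZZ_p,\ x^{p-1}=1}(q^{(1+p)x}-q^x)\in(q-1)^2\ZZ_p[[q-1]],\qquad\pi_n=\vartheta(\zeta_{n+1})\in k_{n,0}.$$
Then $\pi_0=0$, and $\pi_n$ has trace zero to $k_{n-1,0}$. We claim that for $a\in D$ there is a point $c_{n,j}(a)\in\hat A(k_{n,j})$ with
\begin{equation}\label{log}
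\log c_{n,j}(a)=\sum_{k=0}^na_k\,\phi^{k-n}(d_j)\,\pi_{n-k}.
\end{equation}

Let $\varphi$ act on $R=\OO_{k_{0,j}}[[q-1]]$ by $\phi$ and $q\mapsto q^p$, and put $y=\phi^{-n}(d_j)\vartheta$. By Dwork's lemma there are $x_i\in(q-1)R$ with $\varphi^k(y)=\sum_{i\leq k}p^ix_i^{p^{k-i}}$ for all $k$. Since $\varphi^k(y)\in\omega_k(q)^2R$, the series $p^{-k}\varphi^k(y)$ tends to zero coefficientwise. By induction on $N$, it follows that $x_k\to0$ modulo $(q-1)^N$ for every $N$. So the sum $\sum_iE_{(p\partial)^ia}(x_i(\zeta_{n+1}))$ converges in the formal group. Its logarithm is $\sum_ka_k\varphi^k(y)(\zeta_{n+1})$, which is \eqref{log}. The values $x_i(\zeta_{n+1})$ lie in $k_{n,j}$ because the values $\varphi^k(y)(\zeta_{n+1})$ do. This proves the claim.

By \eqref{log}, the points are norm compatible in $j$. The norm of $c_{n,j}(a)$ to $k_{n-1,j}$ is $c_{n-1,j}(p\partial a)$. If $a_0=0$, then $c_{n,j}(a)=c_{n-1,j}(\partial a)$.

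\emph{The column $\bz$.} Write $\omega_n,\Pi_n$ for $\omega_n(\gamma),\Pi_n(\gamma)$. The Kummer classes of the $c_{n,j}(e_i)$ define $\bc_n\in(L^1/\omega_n)^h$. In these terms, corestriction from level $n$ to level $n-1$ is reduction, and restriction is multiplication by $\Phi(\gamma^{p^{n-1}})$. So the relations above say that
$$\bc_n\equiv C(\gamma^{p^{n-1}})\,\tilde\bc\pmod{\omega_n}$$
for some lift $\tilde\bc\in(L^1)^h$ of $\bc_{n-1}$.

Suppose that $\Pi_i\bz\equiv\bc_i\pmod{\omega_i}$ for all $i<n$. Write $\tilde\bc=\Pi_{n-1}\bz+\omega_{n-1}\mathbf y$. Then $\bz+\omega_{n-1}\Pi_{n-1}^{-1}\mathbf y$ satisfies the congruences for all $i\leq n$, because $\omega_i$ divides $\omega_{n-1}\Pi_i\Pi_{n-1}^{-1}$ for $i<n$. By compactness, one column $\bz$ satisfies all of them.

Finally, let $o(\chi(\gamma))=n\geq1$. Only the term $k=0$ of \eqref{log} has a non-zero resolvent. The resolvent of $\phi^{-n}(d_j)$ is congruent to $d_0=1$, so it is a unit. The resolvent of $\pi_n$ is $\chi(\gamma)-1$ times a Gauss sum of conductor $p^{n+1}$. This Gauss sum is conjugate over $\QQ_p$ to its complex conjugate, so its valuation is $(n+1)/2=a(\chi)/2$.
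\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
For $\Sigma'\subset\Sigma$, let $\Gamma_{\Sigma'}$ be the quotient of $\Gamma$ by the $\gamma_\pp$ with $\pp\in\Sigma\setminus\Sigma'$. Let $X_{\Sigma'}$ be its character group and $\Lambda'$ its Iwasawa algebra. Let $Z_{\Sigma'}\subset X_{\Sigma'}$ be the union of $Z\cap X_{\Sigma'}$ and the subgroups $\{\chi(\gamma_\pp)=1\}$ with $\pp\in\Sigma'$. Then $X\setminus Z$ is the disjoint union of the sets $X_{\Sigma'}\setminus Z_{\Sigma'}$. We treat one of these sets.

Let $\pp|p$ be neither in $\Sigma'$ nor ramified ordinary. It is unramified in the extension with group $\Gamma_{\Sigma'}$. Take trace compatible integers $d_j$ in the unramified $\ZZ_p$-tower of $K_\pp$, with $d_0=1$. For a fixed large $N$, the norm compatible points $\exp(p^Nd_j\eta_i)$ define a map from $\cU_\pp=(\Lambda')^{g_\pp}[-1]$ to $R\Gamma(K_\pp,\mathbf T)\otimes\Lambda'$. It identifies $\cU_{\pp,\chi}$ with $B_{\pp,\chi}[-1]$. The resulting basis differs from $b_{\pp,\chi}$ by a factor of constant valuation.

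We now have $\cU_\pp$ for every $\pp|p$ outside $\Sigma'$. Let $\mathcal F$ be the cone of the boundary map $\bigoplus\cU_\pp[-1]\to\cC\otimes\Lambda'$. For $\pp\in\Sigma'$ the boundary map also sends $L^1$ to $\mathcal F^2$. Form a complex $\mathcal F(\chi)$ by adding to $\mathcal F^1_\chi$, for each $\pp\in\Sigma'$, a set of $g$ basis vectors. Their differentials are the images in $\mathcal F^2_\chi$ of the first $g$ entries of $\Pi(\chi(\gamma_\pp))\chi(\bz_\pp)$.

By Proposition \ref{local} and \eqref{PT}, the cohomology of $\mathcal F(\chi)$ is $S_\chi$ in degree $1$ and $Y_\chi$ in degree $2$. For $\chi\notin Z_{\Sigma'}$ it is therefore acyclic, and the ranks $\rho_i$ of its differentials $d^i_\chi$ do not depend on $\chi$. The formula for the determinant of an acyclic complex gives
\begin{equation}\label{minors}
v_p(\cL(\chi))=\sum_i(-1)^{i+1}v_p\big(\wedge^{\rho_i}d^i_\chi\big)-g\sum_{\pp\in\Sigma'}v_p(\chi(\gamma_\pp)-1)+{\rm constant}.
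\end{equation}

For $i\neq1$, the minors are values of fixed elements of $\Lambda'$. The restriction of $d^1_\chi$ to $\mathcal F^1_\chi$ has rank at most $\dim\mathcal F_\chi^1-\rho_0=\rho_1-g|\Sigma'|$. So a non-zero minor of size $\rho_1$ uses all of the added vectors. The minors that do so form an admissible function, with one factor $w$ for each $\pp\in\Sigma'$. Theorem \ref{monsky} now applies to every term of \eqref{minors}.
\end{proof}

\section{Valuations of admissible functions}

In this section $\Gamma$ is any finitely generated $\ZZ_p$-module of rank $d$. We prove Theorem \ref{monsky} by separating one variable at a time.

A \emph{direction} is a surjection $\xi:\Gamma\to\ZZ_p$. Given $\xi$, choose $\tau$ with $\xi(\tau)=1$, and let $X'$ be the character group of $\Gamma'=\ker\xi$. Write $\chi=(\zeta,\chi')\in\mu\times X'$, where $\zeta=\chi(\tau)$, and put $n=o(\zeta)$. For $t\geq1$, define the \emph{cone}
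$$X(\xi,t)=\{(\zeta,\chi'):\ n\geq t+o(\chi'),\ \zeta^{p^{n-t}}=\zeta_t\}.$$
Equivalently, $o(\chi)\geq t$ and $\chi^{p^{o(\chi)-t}}=\zeta_t^\xi$. So the cone depends only on the ball $\xi+p^t\Hom(\Gamma,\ZZ_p)$. Nested balls give nested cones, and disjoint balls give disjoint cones. The set of directions is compact. Hence, if a cone is chosen for each direction, finitely many disjoint ones among them cover all but finitely many characters.

We define two classes of functions $X\to\QQ$ by induction. If $d=0$, all functions are constructible and tame. If $d>0$, a function is \emph{constructible}, respectively \emph{tame}, if each direction has a cone on which the function has the form
$$\lambda_a(\chi'),\qquad\text{respectively}\qquad\psi_a(\chi')+p^{-n}\lambda_a(\chi').$$
Here $a$ is the class of $n$ modulo some $m\geq1$, the $\lambda_a$ are constructible, and the $\psi_a$ are tame. We add the word \emph{strictly} if $m=1$ works at every stage. A set is constructible if its characteristic function is.

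\begin{Lem}\label{tame}
(1) A constructible function is tame and takes finitely many values. Any function of finitely many constructible functions is constructible. The tame functions form a module over the constructible ones.

(2) The sign of a tame function is constructible. Hence the minimum of two tame functions is tame.

(3) If $\psi$ is tame, then $\sum_{\chi\in X_n}\psi(\chi)$ lies in $\cQ_d$.

(4) Cosets of subgroups are strictly constructible. For $\gamma\in\Gamma$, the parity of $o(\chi(\gamma))$ is constructible.

Statements (1)--(3) also hold in the strict sense, with $\cP_d$ in (3).
\end{Lem}

\begin{proof}
We use induction on $d$. Part (1) follows at once from the finite covering by cones. In the same way, a tame function takes its value at $\chi$ in $N^{-1}p^{-o(\chi)}\ZZ$, for some fixed $N$. So for $t$ large, the sign of $\psi_a+p^{-n}\lambda_a$ on the cone is that of $\psi_a$ where $\psi_a\neq0$, and that of $\lambda_a$ elsewhere. This proves (2).

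The characters of order $p^n$ in a cone contribute
$$p^{n-t}\sum_{\chi'\in X'_{n-t}}\psi_a(\chi')+p^{-t}\sum_{\chi'\in X'_{n-t}}\lambda_a(\chi')$$
to the sum in (3). Summing over $n$ shows first that the sums of a constructible function are polynomials in $p^n$ of degree at most $d$, with periodic coefficients. It then gives (3).

For (4), let the subgroup be the annihilator of $\Gamma_1\subset\Gamma$. If $\xi(\Gamma_1)=0$, membership in the coset depends only on $\chi'$. Otherwise a small cone misses the coset. Similarly, either $\gamma\in\Gamma'$, or $o(\chi(\gamma))=n-v_p(\xi(\gamma))$ on a small cone.
\end{proof}

Next we replace the long product $\Pi(\zeta)$ by a product of two factors. Let $\bA=W(\OO_{\CC_p^\flat})$, with its Frobenius $\varphi$, its Galois action and Fontaine's map $\theta:\bA\to\OO_{\CC_p}$. Let $\epsilon=(\zeta_n)_n$, and embed $\ZZ_p[[q-1]]$ in $\bA$ by $q=[\epsilon]$. Put $\iota_n=\theta\varphi^{-n}$, so that $\iota_n(q)=\zeta_n$. Call an element of $\bA$ \emph{algebraic} if its Teichm\"uller coordinates are algebraic over $\FF_p((\epsilon-1))$. Let $H=\Gal(\bar\QQ_p/\QQ_p^{\rm ur}(\mu))$.

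We use the construction of a Wach module, compare \cite{Wac} and \cite[Appendix A]{BL}. Let $c\in\ZZ_p^*$. The unit $\Phi(q)/\Phi(q^c)$ is congruent to $1$ modulo $(q-1)^2$. It follows that $G\mapsto C(q^c)^{-1}\varphi(G)C(q)$ preserves $I+(q-1)^2M_h(\ZZ_p[[q-1]])$. This map is a contraction, since $\varphi((q-1)^2)$ supplies two factors $\Phi$ and $C(q^c)^{-1}$ removes only one. Its unique fixed point $G_c$ is continuous in $c$ and satisfies
\begin{equation}\label{wach}
C(q^c)G_c=\varphi(G_c)C(q),\qquad\text{hence}\qquad\Pi(\zeta^c)=\Pi(\zeta)G_c(\zeta)^{-1}.
\end{equation}

\begin{Lem}\label{period}
Let $w(\zeta)=\bigotimes_jw_j(\zeta)$ and $g_0=\sum g_j$. There are a row $\bv$ over $\OO_{\CC_p}$, a matrix $\Omega$ with algebraic entries in $\bA$, and a representation $\rho$ of $H$ over $\ZZ_p$, such that:

(1) $(\zeta_n-1)^{g_0}w(\zeta_n)=\bv\,\iota_n(\Omega)$ for all $n\geq1$;

(2) $\sigma(\Omega)=\rho(\sigma)^{-1}\Omega$ for all $\sigma\in H$;

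(3) the $\CC_p$-span $N$ of the rows $\bv\rho(\sigma)$, $\sigma\in H$, is defined over $\bar\QQ_p$.
\end{Lem}

\begin{proof}
First take a single matrix $C$. By Lang's theorem, the equation $\varphi(U)=C(q)U$ has an invertible solution over the Witt vectors of the algebraic closure of $\FF_p((\epsilon-1))$. Put $U'=(q-1)U^{-1}$. Then $\varphi(U')=U'C'$, where $C'=\frac{q^p-1}{q-1}C^{-1}$ has entries in $\bA$.

Consider the least valuation of the first $k$ Teichm\"uller coordinates of the entries of a matrix. It is multiplied by $p$ under $\varphi$, and it does not decrease under multiplication by a matrix over $\bA$. It is therefore non-negative for $U$ and for $U'$. So both have entries in $\bA$. Applying $\iota_n$ to $\varphi^n(U)=\Pi_n(q)U$ gives
$$(\zeta_n-1)\Pi(\zeta_n)=\theta(U)\,\iota_n(U').$$

Let $\sigma\in\Gal(\bar\QQ_p/\QQ_p)$ have cyclotomic character $c$. By \eqref{wach}, the matrices $\sigma(U)$ and $G_cU$ solve the same Frobenius equation. Hence $\sigma(U)=G_cU\rho(\sigma)$ with $\rho(\sigma)\in\GL_h(\ZZ_p)$. By the uniqueness of $G_c$, the map $\rho$ is a continuous representation. Applying $\theta$, we get
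$$\sigma(\theta U)=\theta(U)\rho(\sigma),\qquad\rho(\sigma)\,\sigma(\theta U')=c\,\theta(U'),\qquad\theta(U)\theta(U')=0.$$
Now $\theta(U)=C(\zeta_1)\iota_1(U)$ has rank $g$, and its last $h-g$ rows vanish. Also $\theta(U')=\iota_1(U')C'(\zeta_1)$ has rank $h-g$. So $\CC_p\otimes\rho$ is an extension of $\CC_p^g$ by $\CC_p(1)^{h-g}$, which splits by Tate's theorem. Thus $\rho$ is Hodge--Tate, and $\theta(U)$ is the projection to its part of weight $0$.

In general, put $\Omega=\bigotimes\wedge^{g_j}U'_j$ and $\rho=\bigotimes\wedge^{g_j}\rho_j$. Let $\bv$ be the tensor product of the rows of maximal minors of the first $g_j$ rows of $\theta(U_j)$. Then (1) and (2) hold. The representation $\rho$ is Hodge--Tate, and the weight $0$ has multiplicity one. If $\Theta$ is its weight operator, then $\bv$ spans the left kernel of $\Theta$.

For (3), let $\mathfrak g$ be the Lie algebra of the image of inertia under the sum of $\rho$ and the cyclotomic character. Sen's theorem \cite{Se} says that the Lie algebra of inertia in a Hodge--Tate representation contains the weight operator after extension of scalars to $\CC_p$. So $(\Theta,1)\in\mathfrak g\otimes\CC_p$. The Lie algebra $\mathfrak h$ of $\rho(H)$ is the kernel of the second projection. It is an ideal, and $\mathfrak g\otimes\CC_p$ is spanned by $\mathfrak h$ and $(\Theta,1)$.

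Let $N_0$ be the smallest $\mathfrak h$-stable space of rows containing $\bv$. As $\bv\Theta=0$, it is also stable under $\Theta$. Thus $N_0=\bv\mathcal R_{\CC_p}$, where $\mathcal R$ is the unital matrix algebra over $\QQ_p$ generated by the first projection of $\mathfrak g$. The projector $e$ on the weight $0$ part is a polynomial in $\Theta$. So $N_0$ is the span of the rows of the matrices in the two-sided ideal of $\mathcal R_{\CC_p}$ generated by $e$. Every idempotent of $\mathcal R_{\CC_p}$ is conjugate to an idempotent of $\mathcal R_{\bar\QQ_p}$. Hence this ideal, and with it $N_0$, is defined over $\bar\QQ_p$. Finally, $N=\sum_{\sigma\in H}N_0\rho(\sigma)$.
\end{proof}

\begin{Lem}\label{expand}
Let $k\geq1$. Given finitely many algebraic elements of $\bA$, there are a finite field $\FF$ and a Teichm\"uller element $u=[z]$, with $z$ of positive rational valuation, such that $q-1$ and the given elements lie in $W(\FF)[[u]]+p^k\bA$.
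\end{Lem}

\begin{proof}
Their first $k$ Teichm\"uller coordinates lie in the valuation ring of a finite extension of $\FF_p((\epsilon-1))$. Write this ring as $\FF[[z^{p^k}]]$. If $y$ is such a coordinate and $\tilde y\in W(\FF)[[u]]$ lifts $y^{1/p^k}$, then $[y]\equiv\tilde y^{p^k}\pmod{p^k}$.
\end{proof}

Now fix an admissible $f$ and a direction $\xi$. Put
$$w(\zeta)=\bigotimes_{\xi(\gamma_j)\neq0}w_j(\zeta),\qquad w'(\chi')=\bigotimes_{\xi(\gamma_j)=0}w_j(\chi'(\gamma_j)).$$
Let $T=\tau-1$, let $\mathcal E$ be the $p$-adic completion of $\OO((T))$, and let $\Gamma'_l=\Gamma'/(\Gamma')^{p^l}$. Let $\mathcal B$ be the ring of all $x=(x_l)\in\varprojlim\mathcal E[\Gamma'_l]$ for which there is an integer $b$ with
$$\omega_{l+b}(\tau)^b\,x_l\in\OO[[T]][\Gamma'_l]\quad\text{for all }l.$$
It contains $\OO[[\Gamma]]$. If $t>b$, then $x$ has the value $\chi(x)=\chi(x_{o(\chi')})$ at each $\chi\in X(\xi,t)$.

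\begin{Lem}\label{separate}
There is a matrix $\tilde M$ over $\mathcal B$ such that $f(\chi)=(w(\zeta)\otimes w'(\chi'))\,\chi(\tilde M)$ on some cone.
\end{Lem}

\begin{proof}
Let $\xi(\gamma_j)=p^bc$ with $c\in\ZZ_p^*$, and drop the index $j$ from $\Pi$. In $\mathcal E[\Gamma'_l]$ we have $\gamma_j^{p^l}=\tau^{p^{b+l}c}$. So the matrices $V_l=\Pi_l(\tau^{p^bc})^{-1}\Pi_l(\gamma_j)$ are compatible, and they define a matrix $V$ over $\mathcal B$. For $t>b$, the equation \eqref{wach} gives
$$\Pi(\chi(\gamma_j))=\Pi(\zeta^{p^bc})\,\chi(V)=\Pi(\zeta)\cdot\chi\big(G_c(\tau)^{-1}\Pi_b(\tau^c)^{-1}V\big).$$
Take exterior powers and tensor products.
\end{proof}

The next proof adapts Monsky's method of finding a dominant term.

\begin{Prop}\label{trunc}
For each integer $k_0\geq0$, the function $\min(v_p(f),k_0)$ is tame. It is strictly tame if there are no factors $w_j$.
\end{Prop}

\begin{proof}
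We use induction on $d$. Fix a direction and put $k=k_0+3$. Apply Lemma \ref{expand} to the entries of $\Omega$, and put $\varpi_n=\iota_n(u)$. Then $v_p(\varpi_n)=\kappa p^{-n}$ with $\kappa\in\QQ_{>0}$. Fix the class of $n$ modulo $[\FF:\FF_p]$; this fixes $\iota_n$ on $W(\FF)$. Approximate $\bv$ modulo $p^k$ by an algebraic vector, and enlarge $\OO$. We obtain a series $x(u)$ and a row $y(u)$ over $\OO[[u]]$ with
$$\zeta_n-1\equiv x(\varpi_n),\qquad(\zeta_n-1)^{g_0}w(\zeta_n)\equiv y(\varpi_n)\pmod{p^k}.$$
Modulo $p$, the series $x(u)$ is a unit times a positive power of $u$. If there are no $w_j$, we simply take $\varpi_n=\zeta_n-1$, $x=u$ and $y=1$, with no condition on $n$.

Substitute $T=x(u)$ in $(y(u)\otimes1)\tilde M$ and reduce modulo $p^k$. The inverse of $\omega_{l+b}(1+x(u))^b$ in $(\OO/p^k)((u))$ has a pole of order at most $\beta p^l$, for a constant integer $\beta$. So the result is a series $\sum_{i\in\ZZ}M_iu^i$, where we may take the $M_i$ to be matrices over $\OO[[\Gamma']]$ such that $M_{-i}$ vanishes in $\OO[\Gamma'_l]$ for $i>\beta p^l$.

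Put $f_i(\chi')=w'(\chi')\chi'(M_i)$ and $l=o(\chi')$. If $t$ is large and $n\geq t+l$, then
\begin{equation}\label{series}
(\zeta_n-1)^{g_0}f(\zeta_n,\chi')\equiv\sum_{i\geq-\beta p^l}f_i(\chi')\varpi_n^i\pmod{p^{k-1}}.
\end{equation}
To see this, multiply the formal identity at $\chi'$ by $u^{\beta p^l}\omega_{l+b}(1+x(u))^b$. It becomes a congruence modulo $p^k$ between integral power series, which we evaluate at $\varpi_n$. The factor that we then divide by has valuation $O(p^{-t})$.

Let $\mathcal M_0$ be the module of all matrices of the size of $M_i$. Let $\mathcal M$ be the submodule generated by $p^k\mathcal M_0$ and all the $M_i$. Let $\mathfrak m$ be the maximal ideal of $\OO[[\Gamma']]$. For $l\geq k$, the kernel of $\OO[[\Gamma']]\to\OO[\Gamma'_l]$ lies in $(p^k)+\mathfrak m^{p^{l-k}}$. By the Artin--Rees lemma, there are therefore $\varepsilon>0$ and $i_0$ such that
$$M_{-i}\in p^k\mathcal M_0+\mathfrak m^{\lceil\varepsilon i\rceil}\mathcal M\quad\text{for }i>i_0.$$
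Enlarge $i_0$ so that $p^k\mathcal M_0$ and the $M_i$ with $|i|\leq i_0$ generate $\mathcal M$.

Let $\psi(\chi')$ be the least of the numbers $\min(v_p(f_i(\chi')),k)$ with $|i|\leq i_0$. Let $\lambda(\chi')$ be the least such $i$ at which this minimum is attained. By induction and Lemma \ref{tame}, the function $\psi$ is tame and $\lambda$ is constructible. There is a constant $c_0>0$ such that all valuations in $\OO[\zeta_l]$ are integer multiples of $c_0p^{-l}$. We have $v_p(f_i)\geq\psi$ for all $i$. If $\psi\leq k-2$, we also have
\begin{align*}
v_p(f_i)&\geq\psi+c_0p^{-l}&&\text{for }-i_0\leq i<\lambda,\\
v_p(f_i)&\geq\psi+\min(2,\ \varepsilon|i|c_0p^{-l})&&\text{for }-\beta p^l\leq i<-i_0.
\end{align*}
Now $v_p(\varpi_n)\leq\kappa p^{-t-l}$. So for $t$ large, independently of $\chi'$, the term $i=\lambda$ of \eqref{series} has strictly the least valuation. Hence $v_p(f)$ equals
$$\Psi=\psi(\chi')+p^{-n}\Big(\kappa\lambda(\chi')-\frac{g_0p}{p-1}\Big).$$
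If instead $\psi>k-2$, then both $v_p(f)$ and $\Psi$ exceed $k_0$. So $\min(v_p(f),k_0)=\min(\Psi,k_0)$ at $(\zeta_n,\chi')$ in both cases.

For $t$ large, each character in the cone is conjugate over $\OO$ to one with $\zeta=\zeta_n$. The functions $v_p(f)$, $\psi$ and $\lambda$ are invariant under this conjugation. So the equality holds on the whole cone, for $n$ in the chosen class. By the proof of Lemma \ref{tame}(2), the function $\min(\Psi,k_0)$ has the required form on a smaller cone.
\end{proof}

\begin{Prop}\label{bound}
If $f$ has no zero outside a finite union $Z$ of subgroups, then $v_p(f)$ is bounded outside $Z$.
\end{Prop}

\begin{proof}
We use induction on $d$, allowing $Z$ to be empty. Fix a direction. A subgroup of $X$ either has the form $\mu\times Z_1$, or meets each set $\mu\times\{\chi'\}$ in a finite set. Let $Z'\subset X'$ be the union of the groups $Z_1$ that arise from $Z$. For $\chi'\notin Z'$, the value $f(\zeta_n,\chi')$ is non-zero for all large $n$. We claim that there is a constant $k_1$ with
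\begin{equation}\label{limsup}
\limsup_{n\to\infty}v_p(f(\zeta_n,\chi'))\leq k_1\quad\text{for all }\chi'\notin Z'.
\end{equation}
Granting this, take $k_0>k_1$, and write $\min(v_p(f),k_0)=\psi_a+p^{-n}\lambda_a$ on a cone. Letting $n\to\infty$ gives $\psi_a\leq k_1$ outside $Z'$. So $v_p(f)<k_0$ outside $Z$ on a smaller cone, and the proposition follows by compactness.

We begin the proof of \eqref{limsup} with a remark. Let $\OO'$ be the ring of integers of a finite extension of $\QQ_p$, with residue degree $m$ and uniformizer $\pi$. Then $\OO'\otimes_{\ZZ_p}W(\CC_p^\flat)$ is a product of $m$ complete discrete valuation rings with uniformizer $\pi$. Index them by $a\in\ZZ/m$, so that the $\OO'$-linear extension of $\iota_n$ to $\OO'\otimes\bA$ depends only on the component with $a\equiv n$. Let $z\in\OO'\otimes\bA$, with components $z_a$. If $z_a=0$, then $\iota_n(z)=0$ for all $n\equiv a$. Otherwise $z_a\equiv\pi^e[z']\pmod{\pi^{e+1}}$ with $z'\neq0$, and so
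\begin{equation}\label{limit}
\lim_{n\to\infty,\ n\equiv a}v_p(\iota_n(z))=v_p(z_a).
\end{equation}
The group $H$, acting on $\bA$, preserves each component and its valuation.

Enlarge $\OO$ so that the space $N$ of Lemma \ref{period} is the row space of a matrix $\mathbf n$ over $\OO$, and so that adjoining $\mu$ does not change the residue field. Let $\mathcal W_a$ be the components of $\OO\otimes W(\CC_p^\flat)$. Through $T\mapsto q-1$, regard $(\mathbf n\Omega\otimes1)\tilde M$ as a matrix over $\varprojlim\mathcal W_a[\Gamma'_l]$. Applying all $\OO$-linear maps $\mathcal W_a\to\OO$ to it gives matrices over $\OO[[\Gamma']]$. Finitely many of them generate the module that they span. Place these side by side to form $M'_a$, and let $f'_a(\chi')=w'(\chi')\chi'(M'_a)$. This is an admissible function on $X'$.

Fix $\chi'\notin Z'$, let $l=o(\chi')$, and let $\OO'$ be the normalization of $\OO[\zeta_l]$. Put
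$$y=\omega_{l+b}(q)^b\,(\Omega\otimes w'(\chi'))\,\chi'(\tilde M),$$
a matrix over $\OO'\otimes\bA$. By Lemmas \ref{period}(1) and \ref{separate}, for large $n$ the row $\bv\iota_n(y)$ is $f(\zeta_n,\chi')$ times a non-zero scalar, whose valuation tends to $0$. Since $\mathcal W_a$ is the completion of a free $\OO$-module, we also have $v_p((\mathbf ny)_a)=v_p(f'_a(\chi'))$.

Suppose that $f'_a(\chi')=0$. Then $\mathbf n\iota_n(y)=0$ for all $n\equiv a$. As $\bv\in N$, this gives $f(\zeta_n,\chi')=0$ for infinitely many $n$, which is impossible. So $f'_a$ has no zero outside $Z'$. By induction, all the $v_p(f'_a)$ are bounded there by a constant $k_2$.

Choose finitely many $\sigma_i\in H$ and an integer $k_3$, independent of $\chi'$, such that the rows of $p^{k_3}\mathbf n$ are $\OO_{\CC_p}$-combinations of the rows $\bv\rho(\sigma_i)^{-1}$. By Lemma \ref{period}(2), we have $\bv\rho(\sigma_i)^{-1}\iota_n(y)=\bv\iota_n(\sigma_iy)$. Let $k>k_2+k_3$, and approximate $\bv$ modulo $p^k$ by an algebraic vector. Then \eqref{limit} shows that $\min(k,v_p(\bv\iota_n(\sigma_iy)))$ and $\min(k,v_p(\bv\iota_n(y)))$ differ by a quantity that tends to $0$. Therefore
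$$\limsup_n\,\min\big(k,v_p(\bv\iota_n(y))\big)\leq k_3+\limsup_nv_p(\mathbf n\iota_n(y))\leq k_3+k_2.$$
This proves \eqref{limsup} with $k_1=k_2+k_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{monsky}]
By Proposition \ref{bound}, we have $v_p(f)=\min(v_p(f),k_0)$ outside $Z$ for some $k_0$. The product of this minimum with the characteristic function of $X\setminus Z$ is tame, and is strictly tame if there are no $w_j$. Apply Lemma \ref{tame}(3).
\end{proof}

\section{The case with unbounded Selmer corank}

The regulator is no longer linear in $n$, and we need the following lemma to compute it.

\begin{Lem}\label{length}
Let $N$ be a finitely generated torsion module over $\Lambda_1=\ZZ_p[[q-1]]$, with finitely many submodules $N_j$. Let $a_j,c_j\geq0$ be integers. Let $P_j$ be the set of all integers, of all even integers or of all odd integers. Put
$$\nu_{j,n}=\prod_{a_j\leq i<n-c_j,\ i\in P_j}\Phi(q^{p^i}).$$
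If $N/\sum_j\nu_{j,n}N_j$ is finite for all large $n$, then its length lies in $\cQ_1$. If all $P_j=\ZZ$, it lies in $\cP_1$.
\end{Lem}

\begin{proof}
Let $p^k\pi$ kill $N$, where $k\geq1$ and $\pi$ is a non-constant distinguished polynomial. We first find a finite free local $\Lambda_1$-algebra $\Lambda_2$, elements $z_n\to0$ of $R=\Lambda_2/(p^k\pi)$, and series $\nu_j\in R[[z]]$, such that $\nu_{j,n}=\nu_j(z_n)$ in $R$, up to units, for large $n$.

If all $P_j=\ZZ$, take $\Lambda_2=\Lambda_1$ and $z_n=\omega_{n-c}/\omega_a$, with $a=\max a_j$ and $c=\max c_j$. Then $\omega_{n-c_j}/\omega_{a_j}$ is a fixed polynomial in $z_n$.

In general we restrict $n$ to a residue class. Once its parity is fixed, each $\nu_{j,n}$ is a product of one or two elements
$$\nu_n=\prod_{i=0}^{l-1}\Phi(q^{p^{a+2i}}),$$
with $a$ and $n-2l$ constant. As in Lemma \ref{period}, there is an algebraic $\eta\in\bA$, non-zero modulo $p$, with $\varphi^2(\eta)=\Phi(q)\eta$. Apply Lemma \ref{expand} to $\eta$, and let $\Lambda_2=W(\FF)[[u]]$. Map $q-1$ to an element of $\Lambda_2$ congruent to it modulo $p^k$. By Weierstrass preparation, this makes $\Lambda_2$ finite and free over $\Lambda_1$.

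In $(\Lambda_2/p^k)[1/u]$ we have $\nu_n=\varphi^{a+2l}(\eta)/\varphi^a(\eta)$. Fix $n$ modulo $2[\FF:\FF_p]$, and take $c$ large. The numerator is then a fixed power series in $u^{p^{n-c}}$. It has no constant term, because $\nu_n\to0$.

In $(\Lambda_2/\pi)[1/p]$ we have $q^{p^i}=\exp(p^i\log q)$ for large $i$. The product $\Xi(x)=\prod_{i\geq0}p^{-1}\Phi(\exp(p^{2i}x))$ is a power series with constant term $1$ and positive radius of convergence. For large $l$, the element $\nu_n$ is a fixed multiple of $p^l/\Xi(p^{a+2l}\log q)$. So it is a fixed convergent power series in $p^{\lfloor n/2\rfloor}$ without constant term.

The ring $R$ has finite index in $\Lambda_2/p^k\times\Lambda_2/\pi$. Hence, for a fixed large $e$, the elements $z_n=(u^{p^{n-c}-e},p^{\lfloor n/2\rfloor-e})$ have the required property.

Extend scalars to $\Lambda_2$, which multiplies lengths by a constant. Put $\mathcal N=N[[z]]/\sum\nu_j(z)N_j[[z]]$. The module to be measured is $\mathcal N/(z-z_n)$. It is finite, so $\dim\mathcal N\leq1$, and its length is
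$$\ell(\mathcal N[z-z_n])+\sum_{\mathfrak q}\ell(\mathcal N_{\mathfrak q})\,\ell\big(R[[z]]/(\mathfrak q,z-z_n)\big),$$
where $\mathfrak q$ runs over the one-dimensional primes in the support. The kernel $\mathcal N[z-z_n]$ lies in the largest finite submodule of $\mathcal N$. Since $z_n$ eventually kills that submodule, the first term is eventually constant.

The function $x\mapsto\ell(R[[z]]/(\mathfrak q,x))$ is a discrete valuation on $R[[z]]/\mathfrak q$. If $z\notin\mathfrak q$, its value at $z-z_n$ is eventually constant. If $z\in\mathfrak q$, its value is the order of $z_n$ on a component of $R$. For both choices of $z_n$, this order is eventually an affine function of $p^n$ or of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We prove (2). The same argument proves (1) if all references to parity are omitted and $\cQ$ is replaced by $\cP$.

Let $\pp\in\Sigma$. Since $p\geq5$, the trace of Frobenius is zero, and $\hat A$ has type $p+s^2$, see \cite[\S8]{Ko}. In Proposition \ref{local} we may take $e_1=p/(p+s^2)$ and $e_2=se_1$. Then $F=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\zeta$ of order $p^n$, the row $w(\zeta)$ is therefore
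$$\pm\Phi(\zeta^{p^{n-2}})\Phi(\zeta^{p^{n-4}})\cdots$$
times a standard basis vector that depends only on the parity of $n$. The scalar has valuation $\alpha+\beta p^{-n}$, with $\alpha,\beta$ depending only on that parity.

Fix the set $\Sigma'$ of primes of $\Sigma$ where $\chi$ ramifies, and the parities of the $o(\chi(\gamma_\pp))$. After we divide the added basis vectors by these scalars, the differentials of $\mathcal F(\chi)$ become specializations of fixed matrices.

\emph{The exceptional characters.} By \cite[Theorem 2.6]{Mo}, the zero set in $X$ of an element of $\Lambda$ is a finite union of cosets of subgroups. So $Z_0=\{\chi:Y_\chi\neq0\}$ is constructible, by Lemma \ref{tame}(4). Counting in a cone shows that an infinite constructible set has $\gg p^n$ elements of order at most $p^n$. On a cone, $Z_0$ is described by constructible subsets of $X'$. If one of these were infinite, we would get $r_n\gg p^{2n}$. So they are all finite.

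Hence $Z_0$ lies in a finite union $Z$ of $X_{n_0}$ and subgroups of the form $\mu\times X'_{n_1}$. For large $n_0$, the set $Z\setminus X_{n_0}$ is a finite disjoint union of sets $Z_i$ of the following kind. There is a quotient $R_i=\OO_i[[\tau_i-1]]$ of $\Lambda$, with $\OO_i$ a cyclotomic extension of $\ZZ_p$, and $Z_i$ consists of the characters that factor through $R_i$ and have $o(\chi)=o(\chi(\tau_i))>n_0$. We enlarge $n_0$ when necessary.

Fix $i$ and the parity of $o(\chi)$. The rescaled complexes $\mathcal F(\chi)$, with their maps to $R\Gamma(G_\cS,\mathbf T)_\chi$, are specializations of one complex over $R_i$. Indeed, the relevant entry of $\bz_\pp$ is a cocycle over $R_i$, because it is one at infinitely many characters. Choose bases of the cohomology over the fraction field $\mathcal K_i$ of $R_i$, and use their specializations to define $s_\chi$ and $y_\chi$. By Weierstrass preparation, $v_p(\cL(\chi))$ then has the form $\alpha+\beta p^{-o(\chi)}$. So its sum over $Z\cap X_n$ lies in $\cQ_1$. By Proposition \ref{BSD} and Theorem \ref{sum}, it remains to show that $\Reg_n\in\cQ_2$.

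\emph{Two lattices.} Since $A^t(K)[p]=0$, we have $H^3(\cC)=0$. So $\bar Y_n$ is the image of the fixed module $H^2(\cC)$ in $\bigoplus_{\chi\in X_n}Y_\chi$.

Since $A(K)[p]=0$, the complex $R\Gamma(G_\cS,\mathbf T)$ has a free representative $\mathcal G^1\to\mathcal G^2$. The local Kummer maps have torsion-free cokernels, so $S_n$ is a saturated submodule of $\mathcal G^1\otimes\ZZ_p[G_n]$. Let $S'_n$ be the image of $\Hom_\Lambda(\mathcal G^1,\Lambda)$ in $\bigoplus_{\chi\in X_n}S_\chi^*$. It is the lattice dual to $S_n$ under the pairing $p^{-dn}\sum_\chi\langle\ ,\ \rangle_\chi$. Hence
$$\Reg_n=[\bar Y_n:y]+[S'_n:s^*]+dn\,r_n.$$
On each parity class, $r_n$ is eventually an affine function of $p^n$. So the last term lies in $\cQ_2$.

\emph{Their indices.} Let $M$ be $H^2(\cC)$ or $\Hom_\Lambda(\mathcal G^1,\Lambda)$. Let $M_n$ be the corresponding lattice, and $b$ the chosen basis. For each $i$ and each parity, the coordinates of $M\to Y_\chi$, or of $M\to S^*_\chi$, are specializations of independent linear forms on $M\otimes\mathcal K_i$.

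The two parities give two spaces of forms. Choose a basis of their sum that contains a basis of each, and scale it so that it maps $M$ into $R_i$. By Weierstrass preparation, passing to these coordinates changes $[M_n:b]$ by an element of $\cQ_1$. Collecting the forms for all $i$, we get maps $\phi_j:M\to R_j$, where each $R_j$ is one of the rings $R_i$. The form $\phi_j$ is a coordinate for one parity or for both. Let $\nu_{j,n}$ be the product of the $\Phi(\tau_j^{p^{k-1}})$ over those $k$ with $n_0<k\leq n$ that have such a parity.

Let $M'=\ker(M\to M_{n_0})$. The kernel of the surjection $M_n\to M_{n_0}$ is the image of $M'$ in $\bigoplus_jR_j/\nu_{j,n}$. It has finite index there, since the ranks agree. Let $N$ be the cokernel of $M'\to\bigoplus_jR_j$, and $N_j\subset N$ the image of $R_j$. Then
$$[M_n:b]=[M_{n_0}:b]+\sum_j[R_j/\nu_{j,n}:\otimes1]-v_p\Big|N\big/\sum_j\nu_{j,n}N_j\Big|.$$

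Each middle term is $-\frac12$ times the valuation of the discriminant of $R_j/\nu_{j,n}$ over $\ZZ_p$. At a root of unity of order $p^k$, the $p^{k'}$-th cyclotomic polynomial has valuation $\min(1,p^{k'-k})$ for $k'\neq k$. For $k'=k$ its derivative has valuation $k-\frac1{p-1}$. Summing these values shows that the middle terms lie in $\cQ_2$.

For the last term, choose $q\in\Gamma$ whose image in each $R_i$ is a non-trivial $\ZZ_p$-power of $\tau_i$. Each $R_i$ is finite over $\ZZ_p[[q-1]]$. The module $N$ is torsion over this ring, because the $\phi_j$ are independent at the generic point of each $R_i$. Up to units, the $\nu_{j,n}$ have the form required in Lemma \ref{length}. So the last term lies in $\cQ_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Mazur's torsion theorem \cite{Ma2}, applied to $A$ and to its quadratic twist by $K$, gives $A(K)[p]=0$. By Kato \cite{Ka} and Rohrlich \cite{Ro}, the Selmer corank is bounded in the cyclotomic $\ZZ_p$-extension of $K$. So $\mathcal F_\chi$ is acyclic for some $\chi$. As $\Sigma=\emptyset$, the set $Z_0$ then lies in the zero set of a non-zero element of $\Lambda$. By \cite[Theorem 2.6]{Mo}, that set is a finite union of cosets of proper subgroups, so it has $O(p^n)$ elements in $X_n$. Since $\dim Y_\chi$ is bounded, we get $r_n=O(p^n)$. Now apply Theorem \ref{main2}(1).
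\end{proof}

\section{Stability in the remaining cases}

We have not settled Question \ref{Q} for $p=2$, for bad reduction at a ramified prime, or for non-ordinary reduction at a ramified prime with $K_\pp\neq\QQ_p$. We expect that these restrictions come only from the method.

\begin{Con}
Let $d\geq2$, and let $A$, $p$ and $K_\infty/K$ be arbitrary. If $r_n$ is bounded, then $e_n$ is periodically stable.
\end{Con}

The first case to try is a supersingular elliptic curve over an imaginary quadratic field in which $p$ is inert. The inertia group then has rank two, and we have no substitute for Proposition \ref{local}.

If $r_n$ grows faster than $p^n$, Proposition \ref{BSD} still holds. However, the regulator then involves modules of dimension greater than one, and Lemma \ref{length} does not apply to them. We make no conjecture in that range.

\end{document}
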